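\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\f}[2]{\frac{#1}{#2}}
\newcommand{\cor}[1]{\left\langle{#1}\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\gm}{\gamma}
\renewcommand{\AA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{\operatorname{tr}}

\title{Polynomial bosonic PEPS without a gap\\ (and hyperbolic geometry)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the ground state of a bosonic lattice system with convex interactions can be approximated, to accuracy $\eps$ in norm, by a Matrix Product State or a PEPS whose bond dimension is polynomial in the number of sites and in $1/\eps$. The on-site potential is any convex function, and the nearest neighbour potential is any function whose second derivative lies between two positive constants. The result holds in every dimension, at arbitrary coupling and without a spectral gap. It covers the massless Klein-Gordon lattice, $\phi^4$ theory with nonnegative bare mass squared, and gapless anharmonic crystals. In two or more dimensions the tensors are nonnegative and the degree of the polynomial depends only on the dimension. They are obtained by sampling the Euclidean path integral on a hyperbolic tiling of the half space, and we comment on the holographic reading of this geometry.
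\end{abstract}

\vfill
\pagebreak

\section{Introduction}

Matrix Product States (MPS) and Projected Entangled Pair States (PEPS) \cite{PEPS} encode a many-body wavefunction in one tensor per lattice site. The size of these tensors is set by the bond dimension $D$. Any state on $N$ sites can be approximated if $D$ is large enough, so the content of the description lies in how $D$ depends on $N$ and on the error $\eps$. One calls the description efficient when this dependence is polynomial.

For bosonic lattice systems, Janik \cite{JANIK} obtained an \emph{exact} MPS and PEPS representation of the ground state by cutting the Euclidean path integral into vertical lines, in the spirit of an earlier construction for the XY chain \cite{XY}. His formula holds for any on-site potential, but its bond index is a function on a half line, so that $D=\infty$. He proposed to keep a finite set of such functions, leaving open how many would be needed. He also looked for a holographic geometry in the network and found only the flat half space.

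Rigorous bounds on $D$ are known in several other situations. Gapped spin chains have polynomial MPS \cite{HASTINGS}, as do states whose R\'enyi entropies of some order below one grow at most logarithmically \cite{VC}. For gapped chains of interacting bosons, Kim and Kuwahara \cite{KK} obtained a quasi-polynomial bound. In higher dimensions an area law is not by itself a guarantee of an efficient description \cite{GE}. Polynomial PEPS were first obtained there for thermal states \cite{MOLNAR}. Very recently they were obtained for gapped ground states on the square lattice with finite local dimension \cite{OAI}, and by Cirac and Trivedi \cite{CT} for the critical two-dimensional tight-binding model, gapped free fermions and certain projections of the latter. For free bosons there are also wavelet circuits with error bounds \cite{WW}. These ground state results use a gap or a free field structure, or else take an entropy bound as input.

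The aim of the present paper is to prove a polynomial bound for systems which are at the same time \emph{interacting and gapless}, in any number $d$ of spatial dimensions. For the convex hamiltonians specified in section~\ref{s.setup} we construct an MPS or PEPS $\Psi_D$ on the original lattice such that
\begin{equation}
\label{e.intro}
\|\Psi-\Psi_D\|\le\eps, \qquad D\le \mathrm{const}\cdot\left(\f{N}{\eps}\right)^{\alpha},
\end{equation}
where $\Psi$ is the normalized ground state. The bound is uniform down to zero mass and involves no small coupling. Apart from hamiltonians designed to have a tensor network ground state, we know of no earlier bound of this kind for an interacting gapless system in $d\ge2$, nor for gapless anharmonic chains.

The proof has two parts. The first one is valid for any on-site potential. It turns the path integral into a finite network by drawing random samples of the field in each cell of a hyperbolic tiling, provided that a cell is not too strongly correlated with the field at a distance comparable to its size. The second part proves this property for convex potentials, by exchanging two copies of the field across a smooth interface.

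Several ingredients have a history. The random samples are a version of the codebooks of Wyner \cite{WYNER} and Cover \cite{COVER}, and stochastic MPS were related to classical information measures in \cite{TV}. Building a Gibbs measure in a bounded number of local rounds follows \cite{BK}. A second moment estimate is also used to compress a network in \cite{OAI}, where the information bounds come from the gap. The passage from a hierarchical network to a PEPS is that of Barthel, Kliesch and Eisert \cite{BKE}. Exchanges of two copies are a standard tool for convex gradient models \cite{SHEFFIELD}, and we use a four function form of the Pr\'ekopa-Leindler inequality of the type studied in \cite{CEM,MMR}. What is new here is the estimate (\ref{e.tail}) and the local construction leading to (\ref{e.network}).

The paper is organized as follows. Section~\ref{s.motiv} explains why a hyperbolic tiling is natural. In section~\ref{s.setup} we state the result and set up the path integral. Section~\ref{s.general} contains the general construction and section~\ref{s.exchange} the exchange of two copies. We complete the proof for $d\ge2$ in section~\ref{s.peps} and for $d=1$ in section~\ref{s.mps}. Section~\ref{s.holo} returns to holography, and we end with a summary. Sections~\ref{s.motiv} and \ref{s.holo} are not needed for the proof, and a reader who cares only about chains may also skip sections~\ref{s.general} and \ref{s.peps}.

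\section{Holographic motivation}
\label{s.motiv}

This section is heuristic. The ground state is a path integral over the half space $\tau>0$, with the physical variables as boundary values. If we cut it into vertical lines, each bond has to transmit a whole history of the field. In a massless system of linear size $L$ that history matters up to $\tau\sim L$, and keeping even a few values per unit time gives a bond dimension exponential in $L$.

Most of this information is irrelevant for the boundary. At height $\tau$ the field feels the boundary values only through wavelengths longer than $\tau$. We thus expect a region of size $\tau$ at height $\tau$ to contain a bounded amount of information about them. Such regions are the unit cells of the metric
\begin{equation}
\label{e.metric}
ds^2=\f{dx^2+d\tau^2}{(1+\tau)^2},
\end{equation}
see Fig.~\ref{f.cells}. A similar expectation underlies the holographic interpretation of entanglement renormalization \cite{SWINGLE}, its derivation from a Euclidean network \cite{EV}, and the optimization of path integrals \cite{OPTIM}.

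\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.42]
\fill[blue!20] (4,3) rectangle (8,7);
\foreach \x in {0,...,15} {
  \draw (\x,0) rectangle +(1,1);
  \draw (\x+0.5,0) -- +(0,-0.6);
}
\foreach \x in {0,2,...,14} {\draw (\x,1) rectangle +(2,2);}
\foreach \x in {0,4,8,12} {\draw (\x,3) rectangle +(4,4);}
\foreach \x in {0,8,16} {\draw (\x,7) -- (\x,10);}
\draw[dashed,very thick] (2,1) rectangle (10,9);
\node at (6,5) {$Q$};
\node at (3.2,8) {$Q^+$};
\node at (8,-1.4) {$\phi_n$};
\draw[->] (17,0) -- (17,4) node[right] {$\tau$};
\end{tikzpicture}
\caption{The cells of the Euclidean half space, with one cell $Q$ and its neighbourhood $Q^+$.}
\label{f.cells}
\end{figure}

The difficulty is that two adjacent cells are strongly correlated through short distance fluctuations along their common face. In a free theory these modes decouple, but in an interacting one they renormalize the long wavelength modes and cannot be dropped. We will keep all of them. A bond index will label a complete microscopic configuration in a cell, drawn so as to fit the configurations already chosen in neighbouring cells. The number of labels is then governed only by what the cell knows about \emph{distant} regions.

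\section{Bosonic lattice systems and the path integral}
\label{s.setup}

Let $\Lambda=\{1,\ldots,L\}^d$ with $L\ge2$ and $N=L^d$, and set $\phi_n=0$ outside $\Lambda$. We consider
\begin{equation}
\label{e.ham}
H=\f12\sum_{n\in\Lambda}\pi_n^2+U(\phi),\qquad
U(\phi)=\sum_{n\in\Lambda}V(\phi_n)+\sum_{\langle nn'\rangle}W(\phi_{n'}-\phi_n),
\end{equation}
where the last sum runs over the positively oriented links of $\mathbb Z^d$. We assume that $W$ is twice continuously differentiable and that
\begin{equation}
\label{e.assume}
V\ge0\ \text{is convex},\qquad W(0)=W'(0)=0,\qquad 1\le W''\le\kappa .
\end{equation}
After a rescaling, the systems of \cite{JANIK} correspond to $W(s)=s^2/2$. Examples of (\ref{e.assume}) are $V=\f12m_0^2\phi^2+g\phi^4$ with any $m_0^2,g\ge0$, and the anharmonic crystal
\[
V=0,\qquad W(s)=\tfrac12s^2+g\big(\sqrt{1+s^2}-1\big)
\]
with any $g>0$. Every system with $V=0$ is gapless.\footnote{Let $O=\sum_nh_n\phi_n$, with $h$ the normalized lowest Dirichlet mode. Double commutators give $\sum_k(E_k-E_0)|O_{k0}|^2=\f12$ and $\sum_k(E_k-E_0)^3|O_{k0}|^2=\f12\cor{h\cdot U''h}\le\kappa d\pi^2/(2L^2)$. Hence the gap is at most $\pi\sqrt{\kappa d}/L$.}

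In a finite box $U$ grows at least quadratically, so $H$ has discrete spectrum and a unique positive normalized ground state $\Psi$. A PEPS of bond dimension $D$ is a function
\[
\Psi_D(\phi)=\sum_{\{\chi\}}\prod_{n\in\Lambda}A_n^{\phi_n}[\chi_e:e\ni n],
\]
where each link $e$ inside $\Lambda$ carries an index $\chi_e$ with at most $D$ values, and each component of $A_n$ is square integrable in $\phi_n$. For $d=1$ this is an MPS. Put $v=1+\max_{|s|\le1}V(s)$. The precise form of (\ref{e.intro}) is the following.

\begin{quote}
\emph{Assume (\ref{e.assume}). For every $d\ge1$, $L\ge2$ and $0<\eps<1$ there is a PEPS $\Psi_D$ on $\Lambda$ with}
\begin{equation}
\label{e.main}
\|\Psi-\Psi_D\|\le\eps,\qquad D\le\left(\f{CvN}{\eps}\right)^{\alpha}.
\end{equation}
\emph{The constant $C$ depends only on $d$ and $\kappa$. For $d\ge2$ the exponent $\alpha$ depends only on $d$ and the tensors are nonnegative. For $d=1$ it depends only on $\kappa$.}
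\end{quote}

Normalizing $\Psi_D$ at most doubles the error, and it is enough to prove (\ref{e.main}) with a fixed multiple of $\eps$ as the error. Below, $C$ stands for positive constants which depend only on $d$ and $\kappa$ and may change from line to line.

\subsubsection*{The Euclidean measure}

We discretize time with a step $a$, where $1/a$ is an integer, and fix an integer $T>4L$. The field $u$ lives on
\[
\Gamma=\{z=(n,\tau):\ n\in\Lambda,\ \tau\in a\mathbb Z,\ |\tau|<T\}
\]
and vanishes on the rest of $\mathbb Z^d\times a\mathbb Z$. We write $\int_z$ and $\int_e$ for $a$ times the sum over points and over links. The gradient $\nabla_eu$ is the difference along $e$ divided by the length of $e$, which is $1$ or $a$. The action is
\[
S(u)=\int_{z\in\Gamma}V(u(z))+\int_eW_e(\nabla_eu),
\]
with $W_e=W$ on spatial links and $W_e(s)=s^2/2$ on temporal ones. Thus $1\le W_e''\le\kappa$ on all links.

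Let $P$ be the probability measure with density $p\propto e^{-S}$, and $\cor{\cdot}$ its expectation. The letter $p$ will also denote all its marginal and conditional densities, $u_X$ is the restriction of $u$ to a set $X$, and $\phi$ is its restriction to $\tau=0$. Let $S_+$ consist of the terms of $S$ which involve a point with $\tau>0$, together with $aU(\phi)/2$. By reflection symmetry, for a suitable constant in $w=\mathrm{const}\cdot e^{-S_+}$,
\begin{equation}
\label{e.path}
\Psi_a(\phi)\equiv\sqrt{p(\phi)}=\int w(\phi,u)\,du,\qquad w(\phi,u)=\Psi_a(\phi)\,p(u|\phi).
\end{equation}
In this formula, and throughout section~\ref{s.general}, $u$ is the field at $\tau>0$.

Up to normalization, $\Psi_a$ is the free heat kernel from $0$ to $\phi$ times the Brownian bridge average of the exponential of a Riemann sum of $-U$. Since $U\ge0$ is continuous, dominated convergence and the Feynman-Kac formula show that it tends in $L^2$ to $e^{-TH}(\phi,0)$ as $a\to0$. The normalized kernel tends to $\Psi$ as $T\to\infty$. All our estimates will be independent of $a$ and $T$, so we may take $\|\Psi_a-\Psi\|$ as small as we like.

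\subsubsection*{Comparison with the free field}

Let $\|\dl\|_\nabla^2=\int_e(\nabla_e\dl)^2$ for fields $\dl$ supported in $\Gamma$, and let $G$ be the covariance of the free massless field with action $\f12\|\dl\|_\nabla^2$. In that theory a linear functional $f$ has variance
\begin{equation}
\label{e.dual}
G(f)=\sup_{\dl}\f{f(\dl)^2}{\|\dl\|_\nabla^2}.
\end{equation}
The Brascamp-Lieb inequality \cite{BL} states that multiplying a Gaussian density by a log-concave function, and normalizing, does not increase the variance of any linear functional. By (\ref{e.assume}) it applies to $P$ and to all its tilts by $e^{tf}$. Integrating twice in $t$ we get
\begin{equation}
\label{e.subgauss}
\cor{e^{f(u-\cor{u})}}\le e^{G(f)/2}.
\end{equation}

\subsubsection*{Rounding the physical variables}

Our tensors will at first depend on $\phi_n$ at several nearby sites. To pass this information through a bond we have to round it.

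A product trial state supported in $[-1,1]^N$ shows that the ground state energy is at most $CvN$. As $U\ge\f12\sum(\phi_{n'}-\phi_n)^2$ and the boundary values vanish,
\[
\|\nabla\Psi\|^2\le CvN,\qquad \int\Psi^2\sum_n\phi_n^2\le CvNL^2 .
\]
Let $\Phi$ be any measurable function with $\|\Phi-\Psi\|\le\eps$. At some or all of the sites, round the argument $\phi_n$ of $\Phi$ down to a grid of spacing $h$, with independent uniformly random offsets. For fixed $\phi$ the rounded configuration is $\phi-\xi$, with $\xi$ uniform in a cube of side $h$. The mean square error is therefore the average over $\xi$ of
\[
\|\Phi(\cdot-\xi)-\Psi\|^2\le\big(\eps+h\sqrt N\,\|\nabla\Psi\|\big)^2 .
\]
For $h=\eps/(CN\sqrt v)$ some choice of offsets gives an error of at most $2\eps$. We then set the function to zero if $|\phi_n|>CL\sqrt{vN}/\eps$ at one of the chosen sites. By Chebyshev's inequality this adds at most $\eps$. So, with total error $3\eps$, each rounded variable takes at most
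\begin{equation}
\label{e.round}
D_0=CvN^3/\eps^2
\end{equation}
values. No regularity of $\Phi$ was needed.

\section{General construction of finite bosonic PEPS}
\label{s.general}

In this section $d\ge2$ and $V$ may be any continuous nonnegative function. The constants in the construction, as opposed to that in (\ref{e.round}), depend only on $d$.

\subsubsection*{Cells and colours}

Let $J=\lceil\log_2L\rceil$. For $0\le j<J$, the cells of layer $j$ are the nonempty intersections of $\Gamma$ with the boxes
\[
\prod_{l=1}^d\,[\,k_l2^j+1,\,(k_l+1)2^j\,]\ \times\ (2^j-1,\,2^{j+1}-1],\qquad k_l\in\mathbb Z .
\]
Layer $J$ has a single cell, whose box is $\mathbb R^d\times(2^J-1,\infty)$. The cells partition the part of $\Gamma$ with $\tau>0$, and their number is $M\le CN$. Two cells are adjacent if a link joins them. The resulting \emph{cell graph} has bounded degree.

Distances in $\mathbb R^{d+1}$ are measured in the maximum norm. For a cell $Q$ of layer $j$, let $Q^+$ be the set of points of $\Gamma$ with $\tau\ge0$ whose distance from its box is less than
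\[
r_Q=\max(1,2^{j-1}).
\]
It contains a point with $\tau=0$ only when $j=0$, namely the one below $Q$. We count $\phi_n$ as belonging to the cell above it, and call a function \emph{local} if it depends only on the cells in a ball of radius $C$ of the cell graph. Each $Q^+$, together with its lattice neighbours, lies in such a ball.

We can therefore colour the cells with $c_*\le C$ colours so that, for two cells of equal colour, the sets $Q^+$ are disjoint and not joined by a link. The \emph{parents} of $Q$ are the cells of lower colour which meet $Q^+$. Let $Y_Q$ consist of the points of $Q^+$ which lie in a parent or at $\tau=0$. Put $I_Q=Q^+\setminus Y_Q$, so that $Q\subset I_Q$, and let $Z_Q$ be the set of points with $\tau\ge0$ outside $Q^+$. We define
\begin{equation}
\label{e.RQ}
q_Q=p(u_Q|u_{Y_Q}),\qquad R_Q=\f{p(u_Q|u_{Y_Q},u_{Z_Q})}{q_Q}.
\end{equation}
Since the action couples only nearest neighbours, the numerator depends only on $u_Q$ and on the neighbours of $I_Q$. Hence $R_Q$ is local. The only input needed for the construction is a bound
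\begin{equation}
\label{e.collar}
P(R_Q>\lm)\le\Delta\,\lm^{-1/4}\qquad\text{for all $Q$ and $\lm>0$},
\end{equation}
with some $\Delta\ge1$ independent of $a$ and $T$.

Call a set $\cS$ of cells \emph{closed} if it contains the parents of all its members. For such a set
\[
q(u_\cS|\phi)=\prod_{Q\in\cS}q_Q
\]
is a normalized density, as one sees by integrating in order of decreasing colour. It is the marginal of the density $q(u|\phi)$ obtained by taking all cells. We are going to sample from $q$ and correct by the weight $w/q$, which is a product of local factors.

\subsubsection*{Removing exceptional configurations}

To control the variance of this procedure we need an event $\GG$, whose indicator is a product of local factors, such that
\begin{equation}
\label{e.dom}
p(\GG,u_\cS|\phi)\le(2\lm)^{|\cS|}\,q(u_\cS|\phi)\qquad\text{for every closed $\cS$.}
\end{equation}
Here the left hand side is the density of $u_\cS$ with $\one_\GG$ inserted in the integral over the other variables. The conditions $R_Q\le\lm$ alone will not do, because in passing from one colour to the next we must keep the conditions belonging to the lower colours.

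For a set $\UU$ of cells of one colour, let $P_\UU$ be the conditional probability given all variables at $\tau\ge0$ outside $\bigcup_{Q\in\UU}I_Q$. Under $P_\UU$ the fields in the different $I_Q$ are independent. Fix a small $\eta>0$. Starting from $\BB_0=\emptyset$, we define a family $\BB_c$ of bad events which consists of
\begin{itemize}
\item the events $\{R_Q>\lm\}$, for $Q$ of colour $c$;
\item the events $\{P_\UU(E)>\eta\}$, for $E\in\BB_{c-1}$ and every set $\UU$ of cells of colour $c$ whose regions $I_Q$ meet the support of $E$.
\end{itemize}
The support of an event of the first kind is $Q^+$ with its neighbours at $\tau\ge0$. For the second kind it is the support of $E$ enlarged by these sets for $Q\in\UU$. The choice $\UU=\emptyset$ is allowed and gives back $E$. Let $\GG_c$ be the event that no member of $\BB_c$ occurs, and $\GG=\GG_{c_*}$.

By induction on $c$, every bad event is local and every cell meets the supports of at most $C$ of them. These constants do not depend on $\eta$ or $\lm$. Markov's inequality gives $P(P_\UU(E)>\eta)\le P(E)/\eta$. Once $\eta$ is fixed as a function of $d$, (\ref{e.collar}) thus implies
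\begin{equation}
\label{e.bad}
P(\GG^c)\le CM\Delta\lm^{-1/4}.
\end{equation}

We now use the Lov\'asz local lemma \cite{LLL} in the following form. Suppose that each of $k$ events has probability at most $\eta$ and is mutually independent of all but at most $k_0\ge1$ of the others, with $4\eta k_0\le1$. Then none of them occurs with probability at least $(1-2\eta)^k$.

Let $\UU$ be the set of cells of colour $c$ in a closed set $\cS$, and let $\omega$ denote the variables on which $P_\UU$ conditions. Suppose that $\omega$ can be completed to a configuration in $\GG_c$. Then $P_\UU(E)\le\eta$ for every $E\in\BB_{c-1}$, since the cells of $\UU$ whose regions miss the support of $E$ do not affect this probability. In particular, an event whose support meets none of these regions does not occur. There remain at most $C|\UU|$ events, and each shares a region with at most $C$ others. For $\eta$ small enough, depending only on $d$, the local lemma gives
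\[
P(\GG_{c-1}|\omega)\ge(1-2\eta)^{C|\UU|}\ge2^{-|\UU|}.
\]
On the other hand $p(u_\UU|\omega)=\prod_{Q\in\UU}R_Qq_Q$, and $R_Q\le\lm$ on $\GG_c$. Consequently
\[
p(\GG_c,u_\UU|\omega)\le(2\lm)^{|\UU|}\,P(\GG_{c-1}|\omega)\prod_{Q\in\UU}q_Q .
\]
If $\omega$ has no completion in $\GG_c$, the left hand side vanishes and the inequality is again true.

We average it over $\omega$, keeping fixed $\phi$ and the field in the cells of $\cS$ of colour below $c$. As $\cS$ is closed, these variables include every $u_{Y_Q}$ with $Q\in\UU$, so the factors $q_Q$ come out of the average. In an obvious notation,
\[
p(\GG_c,u_{\cS_{\le c}}|\phi)\le(2\lm)^{|\UU|}\;p(\GG_{c-1},u_{\cS_{<c}}|\phi)\prod_{Q\in\UU}q_Q .
\]
Iterating from $c=c_*$ down to $c=1$ proves (\ref{e.dom}).

\subsubsection*{The bond indices}

We give each cell an index $i_Q\in\{1,\ldots,K\}$. Let $\mathrm{An}(Q)$ be the smallest closed set containing $Q$. A chain of parents has at most $c_*$ members, so this set lies in a ball of radius $C$.

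For each $Q$, and each assignment of the indices in $\mathrm{An}(Q)$, draw an independent random seed. Given all the indices $i$ and the boundary values $\phi$, we build a configuration $u^{i}$ in order of increasing colour. In the cell $Q$ we use the corresponding seed to produce a sample of $p(\,\cdot\,|u^i_{Y_Q})$.\footnote{For instance, let the seed be a list of uniform random numbers and apply the successive conditional quantile functions. This is jointly measurable in the seed and in $u_{Y_Q}$. The same seeds are used for all $\phi$.} Then $u^i_Q$ is a local function of $i$ and $\phi$, and for fixed $i$ and $\phi$ the configuration $u^i$ has density $q(\cdot|\phi)$. Our approximation to the ground state is
\begin{equation}
\label{e.network}
\Phi(\phi)=\f{1}{K^M}\sum_{i}\one_\GG(\phi,u^i)\,\f{w(\phi,u^i)}{q(u^i|\phi)} .
\end{equation}
For fixed seeds, the summand is a product of nonnegative local functions of $i$ and $\phi$.

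Let us estimate the error, writing $\mathbb E$ for the average over seeds. By (\ref{e.path}), $\Phi/\Psi_a$ is the mean over $i$ of
\[
\varrho_i=\one_\GG(\phi,u^i)\,\f{p(u^i|\phi)}{q(u^i|\phi)},\qquad\text{with}\quad \mathbb E\varrho_i=P(\GG|\phi).
\]
For two assignments $i$ and $i'$, let $\cS$ be the set of cells $Q$ such that they agree on all of $\mathrm{An}(Q)$. This set is closed. The two configurations coincide on $\cS$ and use different seeds in every other cell. Conditionally on $u_\cS$, the variables $\varrho_i$ and $\varrho_{i'}$ are thus independent, with the common mean $p(\GG,u_\cS|\phi)/q(u_\cS|\phi)$. Their covariance vanishes for $\cS=\emptyset$. Otherwise (\ref{e.dom}) gives
\[
\mathbb E\,\varrho_i\varrho_{i'}=\int\f{p(\GG,u_\cS|\phi)^2}{q(u_\cS|\phi)}\,du_\cS\le(2\lm)^{|\cS|}.
\]
A given $\cS$ arises for at most a fraction $K^{-|\cS|}$ of all pairs $(i,i')$. Summing over nonempty $\cS$ bounds the variance of $\Phi/\Psi_a$ by $(1+2\lm/K)^M-1$, for every $\phi$. The squared bias is $P(\GG^c|\phi)^2\le P(\GG^c|\phi)$. Integrating against $\Psi_a^2=p(\phi)$ and using (\ref{e.bad}) we obtain
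\[
\mathbb E\,\|\Phi-\Psi_a\|^2\le CM\Delta\lm^{-1/4}+\Big(1+\f{2\lm}{K}\Big)^M-1 .
\]
Take $\lm=(2CM\Delta/\eps^2)^4$ and $K=\lceil8M\lm/\eps^2\rceil$. Each of the two contributions is then at most $\eps^2/2$. Some choice of the seeds gives $\|\Phi-\Psi_a\|\le\eps$, with
\begin{equation}
\label{e.K}
K\le C\Delta^4N^5/\eps^{10}.
\end{equation}

We fix these seeds and round all the $\phi_n$ as in section~\ref{s.setup}. The label of the rounded value becomes one more index of the cell above $n$. It is tied to the physical leg by the indicator function of the corresponding interval. Every index is needed only within a ball of radius $C$, and we copy it there with Kronecker deltas along a spanning tree. The result is a nonnegative tensor network on the cell graph with bond dimension at most
\begin{equation}
\label{e.bulkD}
\max(K,D_0)^{C}.
\end{equation}

\subsubsection*{Back to the physical lattice}

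It remains to draw the cell graph inside $\Lambda$, which we do as in \cite{BKE}. A cell of layer $0$ is placed at its own site. A cell of layer $j\ge1$ is placed at a site of $\Lambda$, within distance $2^j$ of its spatial projection, all of whose coordinates are odd multiples of $2^{j-1}$. Such a site exists because $2^{j-1}<L$. Adjacent cells are joined by a path which changes the coordinates one after another.

Consider a link used by a path between layers $j,j'\ge1$, where $|j-j'|\le1$. Since $d\ge2$, the link has a transverse coordinate, and this is an odd multiple of $2^{j-1}$ or $2^{j'-1}$. So the link determines $j$ up to $\pm1$. In each of these layers only $C$ cells are close enough to use it. Paths which involve layer $0$ have bounded length and contribute at most $C$ more. Every link thus carries at most $C$ bonds.

Merging these bonds, and the tensors placed at a common site, we arrive at a nonnegative PEPS with error of order $\eps$ and
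\begin{equation}
\label{e.generalD}
D\le\left(\f{Cv\Delta N}{\eps}\right)^{\alpha},
\end{equation}
where $\alpha$ depends only on $d$. This holds for any potential for which (\ref{e.collar}) is true.

\section{Exchanging two copies of the field}
\label{s.exchange}

We now assume (\ref{e.assume}) and allow any $d\ge1$. Let $\Sigma_0$ and $\Sigma_1$ be nonempty closed subsets of $\mathbb R^{d+1}$ at distance at least $1$ from each other. Let $X,Y,Z$ be disjoint subsets of $\Gamma$ with $X\subset\Sigma_1$ and $Z\subset\Sigma_0$, and with $Y$ arbitrary. We want to bound the tail of
\[
R=\f{p(u_X|u_Y,u_Z)}{p(u_X|u_Y)} .
\]

Let $\rho_0(z)$ and $\rho_1(z)$ be the distances from $z$ to the two sets. Call the smaller one $\rho_-$ and the larger one $\rho_+$, so that $\rho_+\ge\f12$. With $m=d+3$ we define
\[
\tan\vartheta=(\rho_0/\rho_1)^{m/2},\qquad\gm=\sin^2\vartheta=\f{\rho_0^m}{\rho_0^m+\rho_1^m}.
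\]
The function $\gm$ equals $1$ on $\Sigma_1$ and $0$ on $\Sigma_0$. To two configurations $u,u'$ with difference $\dl=u-u'$ we associate
\[
\tilde u=u'+\gm\dl,\qquad\tilde u'=u'+(1-\gm)\dl .
\]
This leaves the two copies unchanged on $\Sigma_1$ and exchanges them on $\Sigma_0$.

\subsubsection*{The cost in action}

By convexity, $V(\tilde u)+V(\tilde u')\le V(u)+V(u')$ at each point. This is the reason why no bound on $V''$ will appear.

On a link, put $s_1=\nabla(\gm\dl)$ and $s_2=\nabla((1-\gm)\dl)$. Writing the second difference of $W_e$ as a double integral of $W_e''$ gives
\[
W_e(\nabla\tilde u)+W_e(\nabla\tilde u')-W_e(\nabla u)-W_e(\nabla u')=-\kappa_e\,s_1s_2
\]
for some $\kappa_e\in[1,\kappa]$. Denote the average over the two ends of the link by a bar, and let $\omega_e=\bar\gm(1-\bar\gm)\le\f14$ and $\xi=\bar\dl\,\nabla\gm$. Then $s_1=\bar\gm\nabla\dl+\xi$ and $s_2=(1-\bar\gm)\nabla\dl-\xi$, so that
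\[
s_1s_2=\omega_e(\nabla\dl)^2+(1-2\bar\gm)\,\xi\,\nabla\dl-\xi^2\ \ge\ \f{\omega_e}{2}(\nabla\dl)^2-\f{\xi^2}{\omega_e}.
\]
(If $\omega_e=0$ then $s_1s_2=0$ and the link can be ignored.) For the values $\vartheta,\vartheta'$ at the two ends we have
\[
\gm-\gm'=\sin(\vartheta+\vartheta')\sin(\vartheta-\vartheta'),\qquad
4\omega_e=1-\cos^2(\vartheta+\vartheta')\cos^2(\vartheta-\vartheta').
\]
Hence $(\nabla\gm)^2\le4\omega_e(\nabla\vartheta)^2$, and $\xi^2/\omega_e\le4\bar\dl^{\,2}(\nabla\vartheta)^2$.

The distances are $1$-Lipschitz, so the derivative of $\vartheta$ along a link is at most $m\rho_-^{m/2-1}\rho_+^{-m/2}$. On a link with an end at $z$ we have $\rho_-\le1+\rho_-(z)$ and $\rho_+\ge\rho_+(z)/3$. Therefore $(\nabla_e\vartheta)^2\le C\mu(z)$, where
\[
\mu=\f{(1+\rho_-)^{d+1}}{\rho_+^{d+3}} .
\]
Let $\AA$ be the set of points of $\Gamma$ within distance $1$ of the complement of $\Sigma_0\cup\Sigma_1$. On links with an end in $\Gamma\setminus\AA$ the angle $\vartheta$ is constant. Adding up all the terms we get
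\begin{equation}
\label{e.cost1}
S(\tilde u)+S(\tilde u')-S(u)-S(u')\le C\int_{\AA}\mu\,\dl^2-\f12\int_e\omega_e(\nabla_e\dl)^2 .
\end{equation}

\subsubsection*{Absorbing the short wavelengths}

The first term of (\ref{e.cost1}) is large for typical configurations, but its short wavelength part is cancelled by the second one. For a half-open cube $b$ of integer side $\ell$, let $\dl_b$ be the average of $\dl$ over its lattice points. The discrete Poincar\'e inequality reads
\begin{equation}
\label{e.poincare}
\int_b(\dl-\dl_b)^2\le\ell^2\int_{e\subset b}(\nabla_e\dl)^2,
\end{equation}
uniformly in $a$. Indeed, a path of $k$ points with spacing $h$ has lowest nonzero eigenvalue $4h^{-2}\sin^2(\pi/2k)\ge4/(kh)^2$, and the cube is a product of paths.

Fix $0<\sigma\le\f14$. We call \emph{blocks} the maximal dyadic cubes of side $\ell\ge1$ on which $\rho_-\ge\ell/\sigma$. They are disjoint, and they cover all points with $\rho_-\ge1+1/\sigma$. By maximality $\rho_-\le3\ell/\sigma$ on a block, and both $\rho_-$ and $\rho_+$ vary on it by less than a factor of two.

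We have $\gm(1-\gm)\ge\f14(\rho_-/\rho_+)^m$, and by concavity $\omega_e$ is at least the average of $\gm(1-\gm)$ over the ends of $e$. So for any point $z$ and link $e$ in the same block,
\begin{equation}
\label{e.absorb}
\mu(z)\le C\sigma^2\ell^{-2}\,\omega_e ,
\end{equation}
with $C$ independent of $\sigma$.

Let $b(z)$ be the block containing $z$ and $\ell(z)$ its side. If there is none, set $b(z)=\{z\}$ and $\ell(z)=1$. We insert $\dl(z)^2\le2\dl_{b(z)}^2+2(\dl(z)-\dl_{b(z)})^2$ into (\ref{e.cost1}). By (\ref{e.poincare}) and (\ref{e.absorb}), the second piece contributes at most $C\sigma^2\int_e\omega_e(\nabla_e\dl)^2$. We fix $\sigma$, depending only on $d$ and $\kappa$, so that it is cancelled by the negative term. What remains is
\begin{equation}
\label{e.cost}
S(\tilde u)+S(\tilde u')\le S(u)+S(u')+B(u-u'),\qquad B(\dl)=C\int_{z\in\AA}\mu(z)\,\dl_{b(z)}^2 .
\end{equation}
The nonnegative quadratic form $B$ does not depend on $X$, $Y$ or $Z$. We note for later use that
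\begin{equation}
\label{e.ell}
1+\rho_-(z)\le C\ell(z),\qquad 1+\rho_-(z)\le3\rho_+(z).
\end{equation}

\subsubsection*{From configurations to integrals}

The map $(u,u')\mapsto(\tilde u,\tilde u')$ is singular where $\gm=\f12$, so it cannot serve as a change of variables. We use instead the following inequality, whose short proof we include. Let $f_1,\ldots,f_4$ be positive continuous functions with Gaussian decay, and let $\gm$ take any value in $[0,1]$ at each coordinate. Then
\begin{equation}
\label{e.four}
f_1(u)f_2(u')\le f_3(\tilde u)f_4(\tilde u')\ \ \text{for all }u,u'
\quad\Longrightarrow\quad
\int\! f_1\int\! f_2\le\int\! f_3\int\! f_4 .
\end{equation}
For a single coordinate, parametrize $u$ and $u'$ by their quantiles $t\in(0,1)$, so that $f_1(u)\dot u=\int f_1$ and $f_2(u')\dot u'=\int f_2$. Then $\tilde u$ and $\tilde u'$ increase over the whole real line, and
\[
\dot{\tilde u}\,\dot{\tilde u}'=\dot u\dot u'+\gm(1-\gm)(\dot u-\dot u')^2\ge\dot u\dot u'.
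\]
The Cauchy-Schwarz inequality gives
\[
\int\! f_3\int\! f_4\ge\left(\int_0^1\sqrt{f_3(\tilde u)f_4(\tilde u')\,\dot{\tilde u}\,\dot{\tilde u}'}\;dt\right)^2\ge\int\! f_1\int\! f_2 .
\]
With several coordinates, this shows that the hypothesis of (\ref{e.four}) survives integration over any one of them, and the claim follows by induction.

For an arbitrary reference configuration $k$, define the unnormalized density
\[
p_k(u)=p(u)\,e^{-2B(u-k)} .
\]
Since $B(u-u')\le2B(u-k)+2B(u'-k)$, formula (\ref{e.cost}) gives $p_k(u)p_k(u')\le p(\tilde u)p(\tilde u')$. We fix the values of both copies on $X\cup Y\cup Z$, taking them equal on $Y$, and apply (\ref{e.four}) to the other coordinates:
\[
p_k(u_X,u_Y,u_Z)\,p_k(u'_X,u_Y,u'_Z)\le p(u_X,u_Y,u'_Z)\,p(u'_X,u_Y,u_Z).
\]
Integration over $u'_X$ and $u'_Z$ yields
\[
p_k(u_X,u_Y,u_Z)\,p_k(u_Y)\le p(u_X,u_Y)\,p(u_Y,u_Z).
\]
On the event $\EE=\{R>\lm\}$ the right hand side is less than $\lm^{-1}p(u_X,u_Y,u_Z)\,p(u_Y)$. Integrating $u_X$ and $u_Z$ over this event, and using $p_k(\EE,u_Y)\le p_k(u_Y)$, we find $p_k(\EE,u_Y)^2\le\lm^{-1}p(u_Y)^2$. Taking the square root and integrating over $u_Y$ gives
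\begin{equation}
\label{e.damped}
\cor{\one_\EE\,e^{-2B(u-k)}}\le\lm^{-1/2}\qquad\text{for every $k$.}
\end{equation}

\subsubsection*{The tail of $R$}

To remove the damping factor, choose linear coordinates $\xi_l$ for $u-\cor{u}$ in which $G$ is the identity and $B=\sum_l\nu_l\xi_l^2$. Set
\[
\Delta=\det(1+4BG)^{1/2}=\prod_l(1+4\nu_l)^{1/2},\qquad\Omega=\sum_l\f{2\nu_l}{1+4\nu_l}\,\xi_l^2 .
\]
The average of $e^{-2B(u-k)}$ over a Gaussian $k$, with mean $\cor{u}$ and covariance $G$, equals $\Delta^{-1}e^{-\Omega}$. So (\ref{e.damped}) implies $\cor{\one_\EE e^{-\Omega}}\le\Delta\lm^{-1/2}$.

Next, we write $e^{\Omega}$ as a Gaussian average of exponentials of linear functionals and apply (\ref{e.subgauss}). This gives
\[
\cor{e^{\Omega}}\le\prod_l\Big(1-\f{4\nu_l}{1+4\nu_l}\Big)^{-1/2}=\Delta .
\]
Finally $P(\EE)^2\le\cor{\one_\EE e^{-\Omega}}\cor{e^\Omega}$, and we arrive at
\begin{equation}
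\label{e.tail}
P(R>\lm)\le\det(1+4BG)^{1/2}\;\lm^{-1/4}.
\end{equation}
The interacting theory has dropped out of the right hand side. The exponent is universal, and the prefactor is a free field determinant which is the same for every conditioning set $Y$.

\section{PEPS in two and more dimensions}
\label{s.peps}

Let us evaluate the determinant for $d\ge2$. By (\ref{e.dual}), the variance of a block average can only increase if we replace $\Gamma$ by the infinite lattice, where we may use the Fourier transform. Let $\hat g(k)$ be the transform of the uniform probability on the spatial projection of $b(z)$, and $E_k^2=4\sum_l\sin^2(k_l/2)$. The temporal form factor has modulus at most $1$, and
\[
\int_{-\pi/a}^{\pi/a}\f{d\nu}{2\pi}\,\f{1}{4a^{-2}\sin^2(\nu a/2)+E_k^2}=\f{1}{E_k\sqrt{4+a^2E_k^2}}\le\f1{2E_k}.
\]
Therefore
\[
G(\dl_{b(z)})\le\int\f{d^dk}{(2\pi)^d}\,\f{|\hat g(k)|^2}{2E_k}\le C\,\ell(z)^{1-d}.
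\]
In the last step we used $|\hat g|\le1$ for $|k|<1/\ell$, and for the other momenta $E_k\ge1/(C\ell)$ together with Parseval's identity $\int|\hat g|^2d^dk/(2\pi)^d=\ell^{-d}$. With (\ref{e.cost}) and (\ref{e.ell}) this gives
\begin{equation}
\label{e.volume}
\log\Delta\le2\tr BG\le C\int_\AA\f{(1+\rho_-)^2}{\rho_+^{d+3}}\le C\int_\AA\f1{\rho_+^{d+1}} .
\end{equation}

Now take a cell $Q$ of layer $j$. Let $\Sigma_1$ be the closure of its box, and $\Sigma_0$ the set of points at distance at least $r_Q$ from it. With $X=Q$, $Y=Y_Q$ and $Z=Z_Q$, the ratio $R$ is the $R_Q$ of (\ref{e.RQ}). Everywhere $\rho_+\ge r_Q/2\ge2^{j-2}$, while the volume of $\AA$ is at most $C2^{j(d+1)}$. This includes the top cell, for which $\AA$ is a slab of thickness at most $r_Q+2$ over $\Lambda$.

Hence $\Delta\le C$ for every cell, independently of its size, of $V$, and of $a$ and $T$. This verifies (\ref{e.collar}), and (\ref{e.generalD}) becomes (\ref{e.main}) for $d\ge2$.

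\section{MPS for the anharmonic chain}
\label{s.mps}

For $d=1$ there is no transverse direction in which to separate the layers, and drawing the cell graph on the line would cost a factor $\log L$ in the exponent. We treat instead all scales at once, one cut at a time.

Fix a site $n_0<L$. Let $y=\phi_{n_0}$, and let $\phi_<$ and $\phi_>$ be the variables to its left and right. Denote by $x$ and $\bar x$ the field on the line $n=n_0$ at positive and negative times. We take
\[
\Sigma_1=\{n=n_0\}\cup\{|\tau|\ge L\},\qquad\Sigma_0=\{\tau=0,\ |n-n_0|\ge1\}.
\]

\subsubsection*{The determinant}

On $\AA$ we have $|\tau|\le L+1$. With $r(z)=1+\max(|n-n_0|,|\tau|)$ we also have $r/4\le\rho_+\le r$. For the lower bound, note that $\rho_+\ge\f12$, and that either $\rho_0\ge|\tau|\ge(r-1)/2$, or else $|n-n_0|=r-1<L$ and $\rho_1\ge(r-1)/2$.

Individual block averages now have logarithmically large variance, so we compare them with averages over the squares
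\[
\Box_j=[n_0-2^j,n_0+2^j)\times[-2^j,2^j),\qquad 1\le j\le J'=\lceil\log_2(2L+4)\rceil .
\]
Let $j(z)$ be the smallest $j$ with $2^j\ge2r(z)$. Then $b(z)\subset\Box_{j(z)}$. Since $\mu\le9\rho_+^{-2}$, the integral of $\mu$ over the points with a given $j(z)$ is at most $C$. Hence $B\le B_1+B_2$, where
\[
B_1(\dl)=C\int_\AA\mu\,\big(\dl_{b(z)}-\dl_{\Box_{j(z)}}\big)^2,\qquad B_2(\dl)=C\sum_{j=1}^{J'}\dl_{\Box_j}^2 .
\]
For two squares $b\subset b'$ with sides $\ell$ and $\ell'$, (\ref{e.poincare}) gives
\[
(\dl_b-\dl_{b'})^2\le\ell^{-2}\int_{b'}(\dl-\dl_{b'})^2\le(\ell'/\ell)^2\,\|\dl\|_\nabla^2 .
\]
Also, the value at a point differs from the average over the unit square containing it by at most $\|\dl\|_\nabla$. By (\ref{e.dual}), the difference appearing in $B_1$ has variance at most $C\rho_+^2/\ell(z)^2$. Using (\ref{e.ell}) we get
\[
\tr B_1G\le C\int_\AA\rho_+^{-2}\le C\log L .
\]

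For $B_2$, let $\Theta$ be the $J'\times J'$ matrix of unit determinant which maps the averages $\dl_{\Box_j}$ to their successive differences and to $\dl_{\Box_{J'}}$. The differences have variance at most $4$. The last average has variance at most $C$, because the boundary condition implies $\int\dl^2\le CL^2\|\dl\|^2_\nabla$. If $G'$ is the covariance matrix of these new variables, Hadamard's inequality gives
\[
\det(1+4B_2G)=\det(\Theta\Theta^T+CG')\le C^{J'}.
\]
By concavity of the logarithm of the determinant, adding $B_1$ increases it by at most $4\tr B_1G$. Thus (\ref{e.tail}) holds with a prefactor
\begin{equation}
\label{e.delta1}
\Delta\le L^{C}.
\end{equation}

\subsubsection*{The Schmidt coefficients}

We apply (\ref{e.tail}) three times with $Y=\{(n_0,0)\}$. For $\lm\ge1$, each of the inequalities
\[
p(x|\phi)\le\lm\,p(x|y),\qquad p(\phi_<|y,x,\bar x)\le\lm\,p(\phi_<|y),\qquad p(\phi_>|y,x,\bar x)\le\lm\,p(\phi_>|y)
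\]
fails with probability at most $\Delta\lm^{-1/4}$. In the last two we used that $R$ is symmetric in $X$ and $Z$. By Markov's inequality,
\[
p(\phi_<,\phi_>|y)\le\lm\,p(\phi_<,\phi_>|y,x,\bar x)
\]
fails with probability at most $1/\lm$. The density on its right hand side factorizes, since the line $n=n_0$ separates the two halves of $\Gamma$. When all four inequalities hold we thus have
\[
\Psi_a\le\lm^{3/2}f_<f_>,\qquad\text{where}\quad f_<=\sqrt{p(\phi_<,y)},\quad f_>=\sqrt{p(\phi_>|y)} .
\]
It follows that the function
\[
g(\phi,x)=\f{\Psi_a(\phi)\,p(x|\phi)}{f_<f_>\,p(x|y)}
\]
exceeds $\lm_*=\lm^{5/2}$ with probability at most $4\Delta\lm^{-1/4}$.

By (\ref{e.path}), the numerator of $g$ is the path integral over the upper half plane with $x$ held fixed. So, for fixed $x$ and $y$, $g$ is a product of a function of $\phi_<$ and a function of $\phi_>$. A sharp cutoff on $g$ would destroy this property. We use instead
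\[
F(g)=\min\Big(g,\f{\lm_*^2}{g}\Big)=\lm_*\int_{-\infty}^\infty\f{dt}{\pi(1+t^2)}\Big(\f{g}{\lm_*}\Big)^{it},
\]
which is a superposition of products, and define
\[
\Phi=f_<f_>\int dx\;p(x|y)\,F(g(\phi,x)).
\]
With $g$ in place of $F(g)$ this would be $\Psi_a$. Hence $0\le\Psi_a-\Phi\le\Psi_a\,P(g>\lm_*|\phi)$, and
\[
\|\Psi_a-\Phi\|^2\le4\Delta\lm^{-1/4}.
\]

For fixed $y$, $\Phi$ is an average, over $x$ and $t$, of product functions of norm $\lm_*\sqrt{p(y)}$. The sum of its Schmidt coefficients is therefore at most this number. If we keep the largest $K$ of them, each discarded coefficient is at most $\lm_*\sqrt{p(y)}/K$, so the sum of their squares is at most $\lm_*^2p(y)/K$. After integration over $y$, the squared error of this truncation is at most $\lm^5/K$.\footnote{The truncation can be chosen measurably in $y$, with an arbitrarily small extra error, by taking the first good enough element of a countable dense set of kernels of rank at most $K$.}

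Let $\eps'=\eps/L$, and choose $\lm=(4\Delta/\eps'^2)^4$ and $K=\lceil\lm^5/\eps'^2\rceil$. We round the single variable $y$ as in section~\ref{s.setup}, with accuracy of order $\eps'$. This gives a vector within $C\eps'$ of $\Psi$, whose Schmidt rank across the link $(n_0,n_0+1)$ is at most
\begin{equation}
\label{e.D1}
D=K\cdot CvN^3/\eps'^2\le\left(\f{CvL}{\eps}\right)^{\alpha}.
\end{equation}
In the last step we used (\ref{e.delta1}), so here $\alpha$ depends on $\kappa$.

The cuts are combined in the usual way \cite{VC}. Let $\Pi_n$ be the projector, acting on the first $n$ sites, onto the $D$ leading Schmidt vectors of $\Psi$. Truncation of the Schmidt decomposition is optimal at fixed rank, so $\|(1-\Pi_n)\Psi\|\le C\eps'$. The vector
\[
\Psi_D=\Pi_1\Pi_2\cdots\Pi_{L-1}\Psi
\]
has Schmidt rank at most $D$ across the $n$-th cut, because the projectors applied after $\Pi_n$ act on one side of that cut. It is thus an MPS of bond dimension $D$. Telescoping gives $\|\Psi-\Psi_D\|\le\sum_n\|(1-\Pi_n)\Psi\|\le C\eps$. This proves (\ref{e.main}) for $d=1$.

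\section{Comments on the holographic interpretation}
\label{s.holo}

For $d\ge2$, the network (\ref{e.network}) lives on the cell graph before it is drawn on the physical lattice. Apart from the top one, the boxes of the cells have size of order one in the metric (\ref{e.metric}). The graph is thus a discretization of a piece of $(d+1)$-dimensional hyperbolic space, which is a constant time slice of $AdS_{d+2}$. The bound (\ref{e.bulkD}) on its bond dimension is the same in every layer.

The hyperbolic volume element also appears in the estimates. Integrating the tail bound (\ref{e.tail}) and using (\ref{e.volume}), we find for the conditional mutual information of the Euclidean field
\[
I(X:Z|Y)=\cor{\log R}\le4+4\log\Delta\le4+C\int_\AA\rho_+^{-d-1}.
\]
Around a cell, $\rho_+$ is comparable to $1+\tau$, so the integral is comparable to the volume of $\AA$ in the metric (\ref{e.metric}). In this sense the heuristic counting of section~\ref{s.motiv} is a valid upper bound in the interacting theory. It is also different from the flat picture found in \cite{JANIK}, although the path integral is the same. There the bonds transmit the field itself, whereas here they transmit only what cannot be reproduced from the neighbouring cells and the fixed seeds.

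As for any network, cutting the graph bounds the entanglement. If $k$ edges separate the cells of layer $0$ above a region from the other cells of layer $0$, the logarithm of the Schmidt rank of $\Psi_D$ for that region is at most $Ck\log(CvN/\eps)$.

These statements are all upper bounds, and they do not establish a duality. The same graph works for a massive theory, where we expect its deep layers to be redundant, so we have not shown that the state singles out this geometry. Nor does the construction provide an action or a time evolution in the bulk.

\section{Summary and outlook}

We have shown that the ground states of the convex bosonic systems (\ref{e.ham})-(\ref{e.assume}) are approximated in norm by MPS and PEPS of polynomial bond dimension, in every dimension and without a gap. For these systems the infinite dimensional bond space of \cite{JANIK} can thus be replaced by a finite one, with the error bound (\ref{e.main}). In $d\ge2$ the tensors are nonnegative, and the strength of the interactions affects only the prefactor of the polynomial.

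The construction itself does not use convexity. It gives the bound (\ref{e.generalD}) for any potential which satisfies (\ref{e.collar}), even with $\Delta$ growing as a power of $N$. Convexity was used to prove that condition, through the comparison (\ref{e.tail}) with a free field determinant. Translation invariance of the potentials played no role in either step.

There are also limitations. We have proved existence of the tensors and given no efficient algorithm for finding or contracting them. They are not translationally invariant, and we have made no attempt to optimize the exponent $\alpha$. Couplings with unbounded $W''$, such as the quartic one, are not covered, and neither are double well potentials.

The last case seems the most interesting one. By section~\ref{s.general}, a polynomial PEPS for the critical point of lattice $\phi^4$ theory in $d\ge2$ would follow from the single estimate (\ref{e.collar}) for the classical Euclidean field. Whether that estimate holds there is left open.

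\end{document}
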